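# Learning Restless Markov Bandits: Bounded Bias and Minimax Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning to play a restless Markov bandit with unknown dynamics is considered, with regret measured against the best history dependent policy. For general arms, the available bound of order $\sqrt T$ is exponential in the number of arms. Bounds polynomial in that number have required special arms and grow as $T^{2/3}$. We show that for any $K$ arms with $m$ states and mixing time $\tau$, regret $\tilde O(m^5\sqrt{K\tau T})$ is achievable. A lower bound for two state arms shows that the dependence on $K$, $\tau$, and $T$ is optimal up to logarithmic factors when $\tau\le K\le T/\tau$. The proof rests on a coupling argument from zero delay source coding, which gives a solution of the average reward optimality equation with span $O(m\tau\log K)$. The upper bound is extended to unknown random rewards.

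*Keywords:* Restless bandits, minimax regret, Markov chain coupling, average reward optimality equation, partially observed control.

## I. Introduction

This paper determines how the cost of learning a restless Markov bandit grows with the number of arms. The model is a partially observed case of Whittle's restless bandit problem [1], and it is widely used for channel selection and sensor scheduling.

### A. Restless Markov Bandits and Regret

There are $K\ge2$ arms. Arm $j$ is a Markov chain $\{X^j_t\}_{t\ge1}$ on $\mathsf X=\{1,\dots,m\}$, $m\ge 2$, with transition matrix $P_j$ and initial distribution $\mu_j$. The arms are independent, and they evolve whether or not they are pulled.

In round $t$ the player pulls an arm $A_t$, observes only $Y_t=X_t^{A_t}$, and earns $R_t=r_{A_t}(Y_t)$. The functions $r_j:\mathsf X\to[0,1]$ are known; Section IV removes this assumption. A *policy* $\Pi$ chooses $A_t$, possibly at random, from past actions and observations.

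For a stochastic matrix $Q$, let $\delta(Q)$ be the largest total variation distance between two of its rows. This coefficient is submultiplicative. Write $\mathcal M_\tau$ for the set of models $P=(P_1,\dots,P_K)$ with
$$\delta(P_j^\tau)\le 1/2\quad\text{for all } j .$$
Any model with irreducible and aperiodic arms is in $\mathcal M_\tau$ when $\tau$ is the largest of their usual mixing times.

Let $J_T(\mu)$ be the largest expected total reward in $T\ge2$ rounds when $P$ and $\mu=\mu_1\otimes\dots\otimes\mu_K$ are known. We will see that $g(P)=\lim_T J_T(\mu)/T$ exists and does not depend on $\mu$. The *regret* of a policy is
$$\mathrm{Reg}_T(\Pi,P)=Tg(P)-E^\Pi_\mu\Big[\sum_{t=1}^TR_t\Big].$$
A learning policy may depend on $K,m,\tau,T$, and the $r_j$, but not on $P$ or $\mu$. The *minimax regret* is the infimum over learning policies of the largest regret over $P\in\mathcal M_\tau$, $\mu$, and the $r_j$.

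The basic result on this problem is the following. Here $\tilde O$ hides logarithmic factors.

**Theorem 1** (Ortner, Ryabko, Auer, and Munos [2]). *Suppose the arms are irreducible and aperiodic, and let $t_j\ge1$ be the largest expected hitting time in arm $j$. Some learning policy has regret*
$$\tilde O\Big(Km\,\tau^{3/2}\prod_{j=1}^K(4t_j)\,\sqrt T\Big),$$
*and every learning policy has regret $\Omega(\sqrt{KmT})$ on some instance.*

The two bounds differ by a factor exponential in $K$, and the upper bound is vacuous unless $T$ is exponentially large. To our knowledge, it has remained open whether regret $\sqrt T$ is achievable with a polynomial constant. We answer this question with the following results.

- For every model in $\mathcal M_\tau$, the average reward optimality equation has a solution whose span is at most $5m\tau\log(eK)$.
- Regret $\tilde O(m^5\sqrt{K\tau T})$ is achievable on all of $\mathcal M_\tau$. Hitting times and stationary probabilities do not enter the bound.
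- For fixed $m$ and $\tau\le K\le T/\tau$, the minimax regret is $\sqrt{K\tau T}$ up to logarithmic factors.

After a review of related work, Section II treats the problem with known dynamics. Section III states and proves the regret bounds, Section IV covers random rewards, and Section V lists what remains open. Two technical lemmas are proved in the Appendix. Logarithms are natural, and $C,c$ denote positive absolute constants that may change from line to line.

### B. Literature Review

Logarithmic regret is achievable against the best *single arm* [4], [5]. That benchmark can fall short of $Tg(P)$ by an amount linear in $T$.

The exponential factor in Theorem 1 comes from the diameter of the state space on which the optimal policy operates. Wang, Huang, and Lui [6] removed this factor for a class of birth and death chains, with regret $\tilde O((K+m^3)T^{2/3})$. Bayesian bounds of order $\sqrt T$ are known for episodic problems [7], under an assumed bound on the span of the bias [8], and for arms with unobserved states [9]. Results for general partially observed processes, such as [10], would be applied here to a joint state space with $m^K$ elements.

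Our starting point is Lemma 1 of Wood, Linder, and Yüksel [3], which builds on an argument of Borkar [11]. There, a zero delay encoder simulates a copy of its Markov source with a different initial distribution, couples the copy to the true source, and runs the code designed for the copy. The expected coupling time then bounds the relative discounted value function, and the vanishing discount method gives the optimality equation.

The encoder in [3] sees the entire source, whereas our player sees one of $K$ coordinates. We show that the simulation can still be carried out, and that all arms couple simultaneously. Simulated arms were also used in [6], and in planning for fully observed restless bandits [12].

The learning policy combines familiar tools: optimism [13] over models with bounded span [14], likelihood based confidence sets [15], variance dependent error bounds [16], [17], and the eluder argument of Russo and Van Roy [18]. To obtain the right power of $\tau$, we add an approximation lemma for powers of stochastic matrices, derived from an inequality of Dmitriev and Dynkin [19]. The change of measure in the lower bound follows [21].

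## II. The Problem with Known Dynamics

### A. Dependence on the Initial Distribution

Pulls do not affect the arms. The probability of a given sequence of actions and observations is therefore the product of a factor due to the policy and one factor for each arm. It follows that, given the past, the arms are independent, and an arm $j$ last seen $n$ rounds ago in state $s$ has distribution $P_j^n(s,\cdot)$.

Put
$$H=5m\tau\log(eK).$$

**Lemma 1.** *Let $P\in\mathcal M_\tau$, and let $\mu,\nu$ be product initial distributions. For every policy $\Pi$ there is a policy $\Pi'$ such that*
$$\sum_{t\ge1}\big|E_\mu^{\Pi'}[R_t]-E_\nu^{\Pi}[R_t]\big|\le H .$$

*Proof.* For each $j$, let $(X_t^j,\tilde X_t^j)$ be the chain started from $\mu_j\otimes\nu_j$ whose coordinates move independently according to $P_j$ until they meet, and move together afterwards. Denote its transition matrix by $\bar P_j$, and take the $K$ pair chains to be independent. The marginals of $\bar P_j^n((x,\tilde x),\cdot)$ are $P_j^n(x,\cdot)$ and $P_j^n(\tilde x,\cdot)$.

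If $p,q$ are two rows of $P_j^\tau$, then
$$\sum_yp(y)q(y)\ge\frac1m\Big(\sum_y\min\{p(y),q(y)\}\Big)^2\ge\frac1{4m}.$$
So from any position a pair meets within $\tau$ steps with probability at least $1/(4m)$. Let $\zeta$ be the number of rounds in which some pair has unequal coordinates. Then
$$E[\zeta]\le\tau\sum_{k\ge0}\min\{1,Ke^{-k/(4m)}\}\le\tau\big(1+4m\log(eK)\big)\le H .$$

Consider a fictitious experiment in which a pull reveals both coordinates of the pair, and $\Pi$ is run on the second coordinates. The reward computed from the second coordinate has mean $E_\nu^\Pi[R_t]$. It differs from the reward computed from the first coordinate in at most $\zeta$ rounds.

It remains to reproduce this experiment when only first coordinates are observed. The policy $\Pi'$ runs $\Pi$ on simulated observations. Suppose $\Pi$ calls for arm $j$ in round $t$. If that arm was last pulled in round $u$, with recorded pair $(x,\tilde x)$, put $\lambda=\bar P_j^{t-u}((x,\tilde x),\cdot)$. If it has not been pulled, put $\lambda=(\mu_j\otimes\nu_j)\bar P_j^{t-1}$.

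The policy pulls arm $j$, observes $X_t^j$, and draws a second coordinate from its conditional distribution under $\lambda$. It records the pair and passes the second coordinate to $\Pi$.

In the fictitious experiment, $\lambda$ is the distribution of the revealed pair given the past. In the real experiment, the distribution of $X_t^j$ given the past is the first marginal of $\lambda$, so the recorded pair again has distribution $\lambda$. By induction, the actions and pairs have the same joint distribution in the two experiments. The claim follows. ∎

### B. The Infinite Horizon Average Reward Problem

Once every arm has been pulled, the past is summarized by
$$z=((s_1,n_1),\dots,(s_K,n_K))\in\mathsf Z:=(\mathsf X\times\{1,2,\dots\})^K,$$
where arm $j$ was last seen $n_j$ rounds ago in state $s_j$. Pulling arm $j$ and observing $y$ leads to the state $F(z,j,y)$, in which $(s_j,n_j)$ is replaced by $(y,1)$ and the other $n_i$ are increased by one.

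This is a Markov decision process on a countable space. Starting it at $z$ amounts to using the initial distribution $\bigotimes_jP_j^{n_j}(s_j,\cdot)$.

**Proposition 1.** *For every $P\in\mathcal M_\tau$ there are $g\in[0,1]$ and $h:\mathsf Z\to[0,H]$ such that*
$$g+h(z)=\max_j\sum_yP_j^{n_j}(s_j,y)\big[r_j(y)+h(F(z,j,y))\big]\quad\text{for all } z.\tag{1}$$
*Moreover, $|J_T(\mu)-Tg|\le2H$ for all $T$ and all product distributions $\mu$. In particular, $g=g(P)$.*

*Proof.* For $\beta\in(0,1)$, the optimal discounted reward satisfies [22, Ch. 6]
$$J^\beta(z)=\max_j\sum_yP_j^{n_j}(s_j,y)\big[r_j(y)+\beta J^\beta(F(z,j,y))\big].$$
By Lemma 1, the function $h_\beta=J^\beta-\inf J^\beta$ takes values in $[0,H]$. Also, $g_\beta=(1-\beta)\inf J^\beta\in[0,1]$. Since $\mathsf Z$ is countable, $(g_\beta,h_\beta)$ converges pointwise along some sequence $\beta\uparrow1$. Subtracting $\beta\inf J^\beta$ from both sides and passing to the limit gives (1).

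Summing (1) along a trajectory shows that, from any $z$, no policy earns more than $Tg+H$ in expectation. It also shows that the stationary policy attaining the maximum earns at least $Tg-H$. Lemma 1 transfers these bounds to any $\mu$ at an additional cost $H$. ∎

## III. Main Results: The Problem with Unknown Dynamics

### A. Upper and Lower Bounds on the Regret

The next theorem is our main result.

**Theorem 2.** *There is a learning policy $\Pi$ such that, for all $P\in\mathcal M_\tau$ and all product initial distributions,*
$$\mathrm{Reg}_T(\Pi,P)\le C\,m^{5/2}\sqrt{K\tau\min\{m^5,\tau\}\,T}\;\log^{7/2}(KmT).$$
*In particular, the regret is $\tilde O(m^5\sqrt{K\tau T})$.*

The proof has three steps. Lemma 2 controls the error of the maximum likelihood estimate on past observations. Lemmas 3–5 convert this into a bound $\Gamma$ on the total prediction error, where $\Gamma$ is nearly linear in $K$ and does not grow with $\tau$. Finally, Proposition 1 turns prediction error $\Gamma$ into regret of order $\sqrt{HT\Gamma}$.

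**Theorem 3.** *Suppose $K\ge480\,\tau\log T$ and $T\ge K\tau$. For every learning policy there is an instance in $\mathcal M_\tau$ with two state arms on which the regret is at least $c\sqrt{K\tau T}/\log T$.*

**Corollary 1.** *For fixed $m$ and $\tau\le K\le T/\tau$, the minimax regret equals $\sqrt{K\tau T}$ up to a power of $\log T$.*

*Proof.* The upper bound is Theorem 2. For the lower bound, pad two state arms with unreachable states, and note that $\mathcal M_\tau$ increases with $\tau$. If $K\ge480\log T$, apply Theorem 3 with $\tau$ replaced by $\min\{\tau,\lfloor K/(480\log T)\rfloor\}$. Otherwise $\tau<480\log T$, and the $\Omega(\sqrt{KT})$ bound for i.i.d. Bernoulli arms [21] suffices. ∎

### B. The Learning Policy

We may assume $K,\tau<T$, since the regret never exceeds $T$. Let $M=16KmT^2$. Let $\mathcal G$ be the set of $m\times m$ stochastic matrices $Q$ whose entries are multiples of $1/M$ and which satisfy $\delta(Q^{2\tau})\le1/2$.

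For each model $Q\in\mathcal G^K$, fix a solution $(g(Q),h_Q)$ of (1). By Proposition 1 we may take $0\le h_Q\le H'$, where $H':=2H$. Put
$$b=2\log(KT|\mathcal G|),\qquad\text{so that}\qquad 1\le b\le Cm^2\log(KmT).$$

The first $K$ rounds pull each arm once. For $t>K$, let $Z_t\in\mathsf Z$ be the current state, and from now on write $(s_t,n_t)$ for its component belonging to the arm $A_t$.

Let $d^2(p,q)=\sum_y(\sqrt{p(y)}-\sqrt{q(y)})^2$. For $Q,Q'\in\mathcal G$ define
$$\rho_{j,t}(Q,Q')=\sum_{K<u<t,\;A_u=j}d^2\big(Q^{n_u}(s_u,\cdot),\,Q'^{\,n_u}(s_u,\cdot)\big).$$
The square root of $\rho_{j,t}$ satisfies the triangle inequality. Let $\hat Q_{j,t}\in\mathcal G$ maximize the likelihood $\prod_{K<u<t,\,A_u=j}Q^{n_u}(s_u,Y_u)$.

From round $K+1$ on, the policy operates in episodes.

1. When an episode starts in round $t$, select $Q=(Q_1,\dots,Q_K)\in\mathcal G^K$ maximizing $g(Q)$ subject to $\rho_{j,t}(Q_j,\hat Q_{j,t})\le b$ for all $j$.
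2. In each round of the episode, pull an arm attaining the maximum in (1) for the model $Q$.
3. Start a new episode in the first round $t$ in which $\rho_{j,t}(Q_j,\hat Q_{j,t})>16b$ for some $j$.

### C. Proof of Theorem 2

We first reduce to the case $P\in\mathcal G^K$. Round each $P_j$ to a stochastic matrix $P_j^\circ$ with entries in $\mathbb Z/M$, moving each row by at most $m/M$ in total variation. Then
$$\delta\big((P_j^\circ)^{2\tau}\big)\le\tfrac14+4\tau m/M\le\tfrac12,$$
so $P_j^\circ\in\mathcal G$.

The trajectories of all arms under $P$ and $P^\circ$ can be coupled to agree for $T$ rounds with probability at least $1-KTm/M\ge1-1/T$. Hence the expected total reward of any policy differs by at most $1$ between the two models. By Proposition 1,
$$\mathrm{Reg}_T(\Pi,P)\le\mathrm{Reg}_T(\Pi,P^\circ)+6H+2 .\tag{2}$$
Assume from now on that $P\in\mathcal G^K$.

Let $\mathcal E_t$ be the event that $\rho_{j,u}(\hat Q_{j,u},P_j)\le b$ for all $j$ and all $K<u\le t$. These events decrease with $t$, and $\mathcal E_t$ is determined before round $t$.

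**Lemma 2.** $\Pr(\mathcal E_T)\ge1-1/T$.

*Proof.* Fix $j$ and $Q\in\mathcal G$. Since $\sum_y\sqrt{p(y)q(y)}=1-d^2(p,q)/2\le e^{-d^2(p,q)/2}$, the process
$$e^{\rho_{j,t}(Q,P_j)/2}\prod_{K<u<t,\;A_u=j}\bigg(\frac{Q^{n_u}(s_u,Y_u)}{P_j^{n_u}(s_u,Y_u)}\bigg)^{1/2}$$
is a nonnegative supermartingale starting at $1$. It ever exceeds $e^{b/2}$ with probability at most $1/(KT|\mathcal G|)$. Take a union bound over $j$ and $Q$, and note that the product is at least $1$ for $Q=\hat Q_{j,t}$. ∎

Estimating $P_j^n$ separately for each lag $n$ would cost an extra factor $\sqrt\tau$ in the regret. The next two lemmas avoid this loss. Their proofs are in the Appendix.

**Lemma 3.** *There is a linear space $V$ of real functions on $\{1,\dots,T\}$, of dimension $D\le C\min\{m^5,\tau\}\log^3T$, with the following property. For all $Q\in\mathcal G$ and $s,y\in\mathsf X$, the function $n\mapsto Q^n(s,y)$ is within $1/(16T^2)$ of $V$ in the maximum norm.*

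**Lemma 4.** *Let $V$ be a space of real functions on $\{1,\dots,T\}$ of dimension $D\ge1$. Let $k\le T$, let $n_1,\dots,n_k\in\{1,\dots,T\}$, and let $p_1,\dots,p_k\ge0$. Define*
$$\psi_l(f)=\frac{f(n_l)^2}{p_l+|f(n_l)|},\qquad 0/0:=0 .$$
*Suppose $f_1,\dots,f_k$ take values in $[-1,1]$, each is within $1/(8T^2)$ of $V$ in the maximum norm, and $\sum_{l<i}\psi_l(f_i)\le B$ for all $i$, where $B\ge1$. Then*
$$\sum_{i=1}^k\psi_i(f_i)\le CBD\log^2T .$$

Write $\sum'$ for a sum over the rounds $K<t\le T$ for which $\mathcal E_t$ holds. Let $p_t$ and $q_t$ be the conditional distributions of $Y_t$, given the past and $A_t$, under $P$ and under the model in use. Put $\eta_t=d^2(p_t,q_t)$.

**Lemma 5.** *There is a number $\Gamma$ with $K\le\Gamma\le CKm^2bD\log^2T$ such that, on every sample path, $\sum'\eta_t\le\Gamma$ and the rounds in $\sum'$ belong to at most $2\Gamma$ episodes.*

*Proof.* In a round $t$ of $\sum'$, the model $Q$ in use satisfies
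$$\rho_{j,t}(Q_j,P_j)\le(4\sqrt b+\sqrt b)^2=25b\quad\text{for all } j.\tag{3}$$
For numbers $p,q\ge0$ and $f=q-p$, we have $\frac12(p+|f|)\le(\sqrt p+\sqrt q)^2\le4(p+|f|)$. Therefore
$$\frac14\,\frac{f^2}{p+|f|}\le(\sqrt p-\sqrt q)^2\le\frac{2f^2}{p+|f|}.\tag{4}$$

Fix $j,s,y$, and list the rounds of $\sum'$ with $A_t=j$ and $s_t=s$. Attach to each such round its lag $n_t$, the number $P_j^{n_t}(s,y)$, and the function $n\mapsto Q_j^n(s,y)-P_j^n(s,y)$, where $Q$ is the model then in use. By Lemma 3, (3), and (4), Lemma 4 applies with $B=100b$. Summing over $j,s,y$ and using (4) again gives the first claim.

Now consider an episode that is followed by a round of $\sum'$. At its start, $\rho_{j,t}(Q_j,P_j)\le4b$ for all $j$. At the start of the next episode, $\rho_{j,t}(Q_j,P_j)>9b$ for some $j$. The episode thus contributes at least $5b$ to $\sum'\eta_t$. So there are at most $1+\Gamma/(5b)\le2\Gamma$ episodes. ∎

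We can now bound the regret. Let $(g_t,h_t)$ be the solution of (1) in use in round $t$, and define
$$\xi_t(y)=r_{A_t}(y)+h_t(F(Z_t,A_t,y))-h_t(Z_t)-g_t,$$
$$a_t=\sum_yp_t(y)\xi_t(y),\qquad v_t=\sum_yp_t(y)\xi_t(y)^2 .$$
We have $|\xi_t|\le2H'$, and (1) gives $\sum_yq_t(y)\xi_t(y)=0$. The inequality $|p-q|\le2\sqrt p\,|\sqrt p-\sqrt q|+(\sqrt p-\sqrt q)^2$ then yields
$$|a_t|\le2\sqrt{\eta_tv_t}+2H'\eta_t .$$
Put $U=E\sum'|a_t|$ and $W=E\sum'v_t$. By the Cauchy–Schwarz inequality and Lemma 5,
$$U\le2\sqrt{\Gamma W}+2H'\Gamma .\tag{5}$$

To bound $W$, let
$$\Delta_t=h_t(Z_{t+1})-h_t(Z_t)=\xi_t(Y_t)+g_t-R_t,$$
and write
$$\Delta_t^2=\big[h_t(Z_{t+1})^2-h_t(Z_t)^2\big]-2h_t(Z_t)\Delta_t .$$
The bracket telescopes within each episode, and the conditional mean of $-\Delta_t$ is at most $1+|a_t|$. Hence
$$E\sum{}'\Delta_t^2\le2H'^2\Gamma+2H'(T+U).$$
Since $\xi_t(Y_t)^2\le2\Delta_t^2+2$, it follows that $W\le6H'T+4H'^2\Gamma+4H'U$. Substituting into (5) and using $4\sqrt{H'\Gamma U}\le U/2+8H'\Gamma$, we obtain
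$$U\le10\sqrt{H'T\Gamma}+28H'\Gamma .\tag{6}$$

On $\mathcal E_t$, the true model was feasible in step 1 when the current episode began. Thus $g(P)\le g_t$, and
$$g(P)-R_t\le\Delta_t-\xi_t(Y_t).$$
The $\Delta_t$ telescope within episodes. By Lemma 2, the rounds outside $\sum'$ cost at most $K+1$ in expectation. Consequently
$$\mathrm{Reg}_T(\Pi,P)\le K+1+2H'\Gamma+U .$$

Together with (2) and (6), this bounds the regret on all of $\mathcal M_\tau$ by $C(\sqrt{HT\Gamma}+H\Gamma)$. If $H\Gamma\le T$, the first term dominates. Otherwise the regret is at most $T\le\sqrt{HT\Gamma}$. In both cases it is at most $C\sqrt{HT\Gamma}$. Finally,
$$H\Gamma\le C\,m^5K\tau\min\{m^5,\tau\}\log^7(KmT),$$
which proves the theorem. ∎

### D. Proof of Theorem 3

Label the states $0$ and $1$, and let the reward equal the state. The state of arm $j$ is drawn from the Bernoulli$(\pi_j)$ distribution in round $1$. In each later round it is redrawn from this distribution with probability $1/\tau$, independently, and is otherwise unchanged. Then $\delta(P_j^\tau)=(1-1/\tau)^\tau\le1/2$. The redraw times cut each arm into *segments*.

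Set
$$\ell=\lceil8\tau\log T\rceil\le10\tau\log T,\qquad\alpha=\frac{2\ell}K\le\frac1{24},\qquad\epsilon=\frac{\sqrt{K\tau/T}}{540\log T}\le1 .$$
Declare each arm *superior* with probability $\alpha$, independently, and *inferior* otherwise. Define $\pi_j$ by $\tau\pi_j/(1-\pi_j)=\kappa_j$, where $\kappa_j=1+\epsilon$ for a superior arm and $\kappa_j=1$ for an inferior arm. We bound the regret averaged over this random model.

*The optimal reward.* By the Chernoff bound, there are at least $\ell$ superior arms with probability at least $1-e^{-\ell/4}\ge1-T^{-2}$. In that case, visit $\ell$ of them cyclically, staying on each arm until it shows $0$.

An arm is revisited at least $\ell$ rounds after it was left. So each visit starts in state $1$ with conditional probability at least $\pi_j(1-T^{-8})$. A run of ones has mean length $\tau/(1-\pi_j)$. Each visit therefore contains exactly one zero and, in conditional mean, at least $\kappa=(1+\epsilon)(1-T^{-8})$ ones.

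The visit lengths have bounded second moments. The martingale law of large numbers and Fatou's lemma give
$$g(P)\ge\frac\kappa{1+\kappa}\ge\frac12+\frac\epsilon6-2T^{-8}.$$
Averaging over the model,
$$T\,E[g(P)]\ge\frac T2+\frac{\epsilon T}6-\frac3T .\tag{7}$$

*The reward of the learner.* Call a pull a *discovery* if it is the first pull in its segment. Let $N_j$ count the discoveries on arm $j$, let $N^+$ count those on superior arms, and let $N^0$ count those that show $0$. Let $R=\sum_{t\le T}R_t$.

A discovery on arm $j$ shows $1$ with conditional probability $\pi_j$. The remaining length of the segment, including the current round, is independent of this and has mean $\tau$. Every reward is collected in a discovered segment, so for each fixed model
$$E[R]\le\sum_j\tau\pi_jE[N_j]=\sum_j\kappa_j(1-\pi_j)E[N_j]\le E[N^0]+\epsilon E[N^+].$$
Since $N^0\le T-R$, we obtain, also after averaging over the model,
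$$E[R]\le\frac T2+\frac\epsilon2E[N^+].\tag{8}$$

*Discoveries on superior arms.* Let $\bar n_j=E[N_j\mid j\text{ inferior}]$. Then $\sum_j\bar n_j\le T/(1-\alpha)\le2T$. If $\pi$ and $\pi'$ are the inferior and superior parameters, the divergence of Bernoulli$(\pi)$ from Bernoulli$(\pi')$ is at most
$$\frac{(\pi-\pi')^2}{\pi'(1-\pi')}=\frac{\epsilon^2\tau}{(\tau+1)^2(1+\epsilon)}\le\frac{\epsilon^2}\tau .$$

Condition on all redraw times and on the types of the other arms. Only the discoveries on arm $j$ then carry information about its type. By the chain rule, the divergence of the inferior law of the history from the superior law is at most $\epsilon^2/\tau$ times the conditional mean of $N_j$ under the inferior law.

Moreover, $N_j$ is at most the number $S_j$ of segments of arm $j$ up to round $T$. This number is fixed by the conditioning, and $E[S_j^2]\le5T^2/\tau^2$. Pinsker's inequality followed by the Cauchy–Schwarz inequality gives
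$$E[N_j\mid j\text{ superior}]\le\bar n_j+\frac{\sqrt5\,T}\tau\sqrt{\frac{\epsilon^2\bar n_j}{2\tau}} .$$
Multiply by $\alpha\le20\tau(\log T)/K$ and sum over $j$, using $\sum_j\sqrt{\bar n_j}\le\sqrt{2KT}$. This yields
$$E[N^+]\le2\alpha T+45\,\epsilon T\log T\sqrt{\frac T{K\tau}}\le\frac T6 .$$

By (7) and (8), the average regret is at least $\epsilon T/12-3/T$. The hypotheses give $T\ge K\ge480\log T$, and hence $3/T\le\epsilon T/24$. Some model therefore has regret at least $\epsilon T/24$. ∎

## IV. Unknown Random Rewards

Suppose now, as in [2], that pulling arm $j$ in state $s$ reveals the state and a random reward in $[0,1]$. The reward is drawn independently from an unknown distribution with mean $r_j(s)$.

**Theorem 4.** *The bound of Theorem 2 holds in this model, with a larger constant.*

*Proof.* The learner replaces each reward $x$ by a Bernoulli$(x)$ bit, which preserves expected rewards. Imagine such a bit attached to every arm in every round. The pair formed by the state and the bit is a Markov chain on $2m$ states, and the reward is a known function of this pair.

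Given the state, the bit is independent of everything else. So neither $\delta(P_j^\tau)$ nor $g(P)$ changes. Apply Theorem 2 with $2m$ states. ∎

## V. Conclusion

The exponential dependence on the number of arms in the regret of restless Markov bandits was shown to be unnecessary. A player who sees one arm at a time can imitate a player with any other initial information at a total cost of $O(m\tau\log K)$. This leads to regret $\tilde O(m^5\sqrt{K\tau T})$, which for fixed $m$ is minimax optimal up to logarithmic factors when $\tau\le K\le T/\tau$.

Several questions are not settled here. We have not determined the optimal power of $m$. For fixed $m$ and $K<\tau$, our results place the minimax regret for large $T$ between $K\sqrt T$ and $\sqrt{K\tau T}$, up to logarithmic factors. The policy uses an upper bound on the mixing time, and we make no claim that it is computationally efficient.

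## Appendix: Powers of Stochastic Matrices and Prediction Errors

We use the following classical result.

**Theorem 5** (Dmitriev and Dynkin [19]; see also [20]). *Every eigenvalue $\lambda$ of an $m\times m$ stochastic matrix, $m\ge2$, satisfies $|\mathrm{Im}\,\lambda|\le\cot(\pi/m)\,(1-\mathrm{Re}\,\lambda)$.*

### Proof of Lemma 3

Let $n_*=2\tau\lceil\log_2(16T^2)\rceil$. For $Q\in\mathcal G$ and $n\ge n_*$, each row of $Q^n$ is a mixture of the rows of $Q^{n_*}$, and $\delta(Q^{n_*})\le1/(16T^2)$. The functions that are constant for $n\ge n_*$ thus form a suitable space, of dimension at most $C\tau\log T$.

We now construct a space of dimension at most $Cm^5\log^3T$ that works for every $m\times m$ stochastic matrix $Q$.

*Location of the eigenvalues.* Let $\lambda=e^{-a+i\varphi}$, $a\ge0$, be a nonzero eigenvalue of $Q$. By Dirichlet's approximation theorem there is an integer $1\le k\le8m$ such that $k\varphi\equiv\theta\pmod{2\pi}$ with $|\theta|\le\pi/(4m)$. Apply Theorem 5 to the eigenvalue $\lambda^k$ of $Q^k$, using $\cot(\pi/m)\le m/\pi$. This gives
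$$e^{ka}\ge\cos\theta+\frac\pi m|\sin\theta|\ge1+\frac{3|\theta|}{2m}\ge e^{|\theta|/m}.$$
Hence $|\theta|/k\le ma$, and we can write
$$\lambda=\omega e^{-z},\qquad\mathrm{Re}\,z=a,\qquad|z|\le2ma,\tag{9}$$
where $\omega$ is one of the at most $64m^2$ roots of unity of order at most $8m$.

*An integral representation.* Let $\mathcal C$ be the boundary of the union of the discs of radius $r=1/(8T)$ about the eigenvalues of $Q$. Its length is at most $2\pi mr$, and
$$Q^n=\frac1{2\pi i}\oint_{\mathcal C}w^n(wI-Q)^{-1}\,dw .$$
On $\mathcal C$ we have $|\det(wI-Q)|\ge r^m$. Each row of $wI-Q$ has $\ell_1$ norm at most $3$, so each cofactor has modulus at most $3^m$. Thus $n\mapsto Q^n(s,y)$ is an integral of the sequences $n\mapsto w^n$, $w\in\mathcal C$, against a complex measure of total variation at most $m(24T)^m$.

*The space.* Let $\Lambda$ be the least integer with $\Lambda\ge6$ and $6m(24T)^me^{-\Lambda}\le1/(16T^2)$. Then $\Lambda\le Cm\log T$. Put $\gamma=1/(3m\Lambda)$.

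Partition $\{1,\dots,T\}$ into consecutive blocks, where the block starting at $n_0$ consists of the integers in $[n_0,(1+\gamma)n_0]$ that do not exceed $T$. There are at most $Cm\Lambda\log T$ blocks. Let $V_{\mathbb C}$ be the complex span of the functions
$$n\mapsto1_{\{n\in\text{block}\}}\,\omega^nn^l,$$
over all blocks, all $\omega$ as above, and $0\le l<\Lambda$. Its dimension is at most $Cm^3\Lambda^2\log T\le Cm^5\log^3T$.

We claim that for $w\in\mathcal C$, the sequence $w^n$ is within $6e^{-\Lambda}$ of $V_{\mathbb C}$. It suffices to check each block. A block with one element needs no approximation, and any other block has $n_0\ge1/\gamma\ge\Lambda$. Choose an eigenvalue $\lambda$ with $|w-\lambda|=r$.

If $|\lambda|\le1/4$, then $|w|\le1/e$, and $|w^n|\le e^{-\Lambda}$ on the block. Otherwise (9) gives $w=\omega e^{-z'}$ with $|z'-z|\le1/T$. If $an_0\ge\Lambda$, then $|w^n|\le e^{1-\Lambda}$ on the block. If $an_0<\Lambda$, write
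$$w^n=\omega^ne^{-z'n_0}e^{-z'(n-n_0)} .$$
Here $|e^{-z'n_0}|\le e$ and $|z'(n-n_0)|\le2m\Lambda\gamma+\gamma\le1$. Replacing the last exponential by its first $\Lambda$ Taylor terms changes $w^n$ by at most $2e/\Lambda!\le6e^{-\Lambda}$. This proves the claim.

Integrating over $\mathcal C$ shows that $n\mapsto Q^n(s,y)$ is within $1/(16T^2)$ of $V_{\mathbb C}$. The real parts of the elements of $V_{\mathbb C}$ form the required real space. ∎

### Proof of Lemma 4

Fix $x\in[1/T,1]$. Let $I_x=\{i:\psi_i(f_i)>x\}$ and $w_l=\max\{x,\sqrt{xp_l}\}$. If $i\in I_x$, then $|f_i(n_i)|>w_i$. Also $p_l+w_l\le2w_l^2/x$, and $\psi_l(f)$ increases with $|f(n_l)|$, so
$$\psi_l(f)\ge\frac x2\min\Big\{1,\frac{f(n_l)^2}{w_l^2}\Big\}.\tag{10}$$

Take an orthonormal basis of $V\subset\mathbb R^T$, and let $\phi(n)\in\mathbb R^D$ list its values at $n$. Then $\|\phi(n)\|\le1$. Put $u_l=\phi(n_l)/w_l$, so that $\|u_l\|\le T$. By assumption there are vectors $\theta_i$ with $\|\theta_i\|\le2\sqrt T$ and
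$$\big|f_i(n_l)/w_l-\langle\theta_i,u_l\rangle\big|\le\frac1{8T}\quad\text{for all } l .$$

Distribute the elements of $I_x$, in increasing order, among initially empty bins. To a bin $\mathcal B$ associate the matrix
$$G_{\mathcal B}=\frac1{64T}I+\sum_{l\in\mathcal B}u_lu_l^\top .$$
Place $i$ in the first bin for which $u_i^\top G_{\mathcal B}^{-1}u_i>1$. Each insertion at least doubles $\det G_{\mathcal B}$, so a bin never holds more than $D\log_2(1+64T^4)$ elements.

If a bin $\mathcal B$ rejects $i$, then
$$\frac78\le|\langle\theta_i,u_i\rangle|\le\big(\theta_i^\top G_{\mathcal B}\theta_i\big)^{1/2}\le\frac14+\frac18+\Big(\sum_{l\in\mathcal B}\frac{f_i(n_l)^2}{w_l^2}\Big)^{1/2}.$$
The last sum is therefore at least $1/4$, and (10) gives $\sum_{l\in\mathcal B}\psi_l(f_i)\ge x/8$.

The bins are disjoint and contain only indices smaller than $i$. So at most $8B/x$ bins reject $i$, and at most $9B/x$ bins are ever used. It follows that $|I_x|\le CBD(\log T)/x$. Since $\psi_i(f_i)\le1$,
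$$\sum_{i=1}^k\psi_i(f_i)\le\frac kT+\int_{1/T}^1|I_x|\,dx\le CBD\log^2T .\qquad∎$$
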